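\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}

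\title{Multiparticle localization with slowly decaying interactions\\
and the threshold for exponential decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast the pair interaction of $n$ particles in an alloy-type random potential on $\R^d$ has to decay for exponential localization to hold in expectation at low energies. For two particles on the line and a single-site density of bounded variation, the critical power is $1/2$. Every interaction of size $O(|x|^{-p})$ with $p>1/2$ gives exponential decay of fractional moments and exponential dynamical localization. On the other hand, there is a repulsive interaction of size $O(|x|^{-p})$ for all $p<1/2$ for which fractional moments do not decay exponentially at any positive coupling. For general $n$ and $d$ we prove exponential decay if $p>(n-1)d$. We also prove localization for every $n$ and every $p>0$, and for some interactions which decay more slowly than all powers. The interaction may have any sign and strength, and no Lifshitz-tail hypothesis is made.
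\end{abstract}

\section{Introduction}

Localization for a fixed number of interacting particles in a random potential was first proved on the lattice, by Chulaevsky and Suhov \cite{CS09} and by Aizenman and Warzel \cite{AW}. Fauser and Warzel \cite{FW} carried the fractional moment method of \cite{AW} over to continuous space and to interactions of infinite range. Their bounds are exponential only if the interaction decays exponentially, and for power laws they require the number of particles to be small.

One might hope that these restrictions come from the method, and that every power-law interaction leaves exponential decay intact. We show that the restrictions can be relaxed a long way, but that this hope is false. A particle which sits in a rare, almost clean region can supply the energy that a distant particle needs in order to hop between localized states. If the region carries $N$ levels and the interaction has size $\eps$, the relevant parameter turns out to be $\eps^2N$. For two particles on the line we control both $\eps^2N\ll1$ and $\eps^2N\gg1$, and so find the critical power.

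Section~\ref{sec:ec} reduces localization to a finite-volume bound at real energies. Section~\ref{sec:loc} proves this bound by an induction in which only some of the particles see the randomness. The two-particle estimate under the condition $\eps^2N\ll1$ is the subject of Section~\ref{sec:two}, and Section~\ref{sec:ex} contains the counterexample. Two a priori estimates are proved in the appendix.

\subsection{The model}

On $L^2(\R^{dn})$ we consider
\begin{equation}
H^{(n)}=\sum_{j=1}^n\Big(-\Delta_j+V_0(x_j)+\sum_{\zeta\in\Z^d}\omega_\zeta U(x_j-\zeta)\Big)+\alpha\sum_{j<k}w(x_j-x_k),\qquad\alpha\ge0,
\end{equation}
under the following assumptions. The first three are those of \cite{FW}.
\begin{enumerate}
\item[(I)] $V_0$ is real, bounded and $\Z^d$-periodic.
\item[(II)] $U\ge0$ is bounded, vanishes for $|x|>r_U$, and $u_-:=\inf_x\sum_\zeta U(x-\zeta)>0$.
\item[(III)] The $\omega_\zeta$ are i.i.d.\ with a bounded, compactly supported density $\rho$, and $\inf\supp\rho=0$.
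\item[(IV)] $w$ is real, bounded and tends to $0$ at infinity.
\end{enumerate}
Let $E_0^{(n)}$ be the almost sure infimum of the spectrum. It equals the infimum of the spectrum at $\omega=0$, since $\omega$ is nonnegative and is arbitrarily small on suitable arbitrarily large cubes. Products of compactly supported trial functions, moved apart by lattice vectors, show that
\begin{equation}\label{eq:subadd}
E_0^{(n)}\le E_0^{(k)}+E_0^{(n-k)}.
\end{equation}

Distances are measured in the maximum norm. We write $B_r(\xbf)$ for the open ball, $\chi_\xbf$ for the indicator of $B_{1/2}(\xbf)$, and $\diam\xbf=\max_{j,k}|x_j-x_k|$. The Hausdorff distance between $\{x_1,\dots,x_n\}$ and $\{y_1,\dots,y_n\}$ is $\dist_H(\xbf,\ybf)\le|\xbf-\ybf|$. A \emph{box} is a product $X=X_1\times\dots\times X_n$ of bounded open subsets of $\R^d$, and its size is $|X|=\max\{2,\diam X_1,\dots,\diam X_n\}$. The Dirichlet restriction to $X$ is $H_X$, and $G_X(z)=(H_X-z)^{-1}$.

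\subsection{Main results}

A \emph{rate function} is a nondecreasing function $\ell:[0,\infty)\to[0,\infty)$ such that $\ell(r)\le r$ and $\ell(r)/r$ is nonincreasing. Rate functions are continuous, satisfy $\ell(tr)\le t\ell(r)$ for $t\ge1$, and are closed under composition.

\begin{definition}
A bounded interval $I$ is a regime of $n$-particle fractional moment localization with rate $\varphi$ if, for some $C,\mu>0$, some $s\in(0,1)$ and all $\xbf,\ybf$,
\begin{equation}\label{eq:FM}
\sup_{\substack{\Omega\subset\R^d\\ \text{open, bounded}}}\ \sup_{\substack{\Real z\in I\\0<|\Imag z|<1}}\Ex\|\chi_\xbf G_{\Omega^n}(z)\chi_\ybf\|^s\le Ce^{-\mu\varphi(\dist_H(\xbf,\ybf))}.
\end{equation}
If $\varphi(r)=r^\gamma$ for large $r$, we speak of order $\gamma$, as in \cite{FW}.
\end{definition}

\subsubsection*{Localization}

Set $\kappa_m=(m-1)d$ for $m\ge3$. Set $\kappa_2=d/2$ if $\rho$ has bounded variation, and $\kappa_2=d$ otherwise.

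\begin{theorem}\label{thm:main}
Assume {\rm(I)--(IV)} and let $n\ge2$. Suppose that for $m=2,\dots,n$ there are numbers $p_m>\kappa_m$ and rate functions $\ell_m$ such that
\begin{equation}\label{eq:hyp}
|w(x)|\le C\big(1+\ell_m(|x|)\big)^{-p_m},
\end{equation}
and that $\varphi=\ell_2\circ\dots\circ\ell_n$ satisfies $\varphi(r)/\ln r\to\infty$. Then $I=[E_0^{(n)},E_0^{(n)}+\eta]$ is a regime of $n$-particle fractional moment localization with rate $\varphi$ in each of the following cases.
\begin{enumerate}
\item[\rm(i)] The interval $[E_0^{(1)},E_0^{(1)}+\eta_1]$ is a regime of one-particle fractional moment localization of some order $\gamma\in(0,1]$, $0<\eta<\eta_1$, and $\alpha$ is sufficiently small.
\item[\rm(ii)] The coupling $\alpha$ is arbitrary and $\eta>0$ is sufficiently small.
\end{enumerate}
In both cases \eqref{eq:FM} holds even with $|\xbf-\ybf|$ in place of $\dist_H(\xbf,\ybf)$. Moreover, the spectrum of $H^{(n)}$ in $I$ is almost surely pure point, and
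\begin{equation}\label{eq:DL}
\Ex\sup_{|f|\le1}\|\chi_\xbf f(H^{(n)})P_I(H^{(n)})\chi_\ybf\|\le Ce^{-\mu\varphi(\dist_H(\xbf,\ybf))}.
\end{equation}
\end{theorem}

The choice $\ell_m(r)=\min\{r,r^{p/p_m}\}$ gives the following.

\begin{corollary}\label{cor:power}
Let $w(x)=O(|x|^{-p})$ with $p>0$. If $p>\kappa_n$, the conclusions of Theorem~\ref{thm:main} hold with order $1$. For all $n$ and $p$ they hold with every order $\gamma<\prod_{m=2}^n\min\{1,p/\kappa_m\}$.
\end{corollary}

In particular, an interaction which decays faster than all powers gives exponential dynamical localization for every $n$. Slower decay than a power is also covered. If $w(x)=O(e^{-(\ln|x|)^a})$ with $0<a<1$, the theorem applies for every $n$, with $\ln\varphi(r)=c(\ln r)^{a^{n-1}}$ for large $r$. For two particles it is enough that $w(x)=O((\ln|x|)^{-b})$ with $b>\kappa_2$.

\subsubsection*{Failure of exponential decay}

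\begin{theorem}\label{thm:ex}
Let $d=1$, $V_0=0$, $U=\id_{[0,1)}$ and $\rho=\id_{[0,1]}$. There is a bounded even function $w\ge0$, with $w(x)=O(|x|^{-p})$ for every $p<1/2$, such that for no $n\ge2$, $\alpha>0$ and $\eta>0$ is $[E_0^{(n)},E_0^{(n)}+\eta]=[0,\eta]$ a regime of $n$-particle fractional moment localization of order~$1$.
\end{theorem}

In this model $\kappa_2=1/2$. Hence the condition $p>\kappa_2$ in Corollary~\ref{cor:power} is optimal for two particles on the line, up to the endpoint. For $n\ge3$ or $d\ge2$ we do not determine the critical power. The function $w$ of Theorem~\ref{thm:ex} oscillates, so the theorem says nothing about monotone interactions.

\subsection{Comparison with existing results}

The closest work is \cite{FW}. For interactions bounded by $Ce^{-c|x|^\gamma}$ it gives order $\gamma$. For $w(x)=O(|x|^{-p})$ it requires $p>48dn-8d$ and gives order at most $1/n$. In all these cases Corollary~\ref{cor:power} gives order $1$. The counterpart of case (ii) in \cite{FW} assumes a Lifshitz-tail estimate, which is verified there for $w\ge0$.

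Multiscale analysis on continuous space was developed in \cite{CBS,KN} for nonnegative interactions of finite range. Chulaevsky \cite{Ch1,Ch2} treated nonnegative, subexponentially decaying interactions for alloys with $\sum_\zeta U(\cdot-\zeta)$ constant. He obtained exponentially decaying eigenfunctions and subexponentially decaying eigenfunction correlators; see \cite{CS14} for discrete models. The bounds of \cite{Ch1,CS14} use the symmetrized norm distance, which for $n\ge3$ is stronger than the distance in \eqref{eq:DL}. We do not address that question. Note that Theorem~\ref{thm:ex} concerns expectations and does not exclude exponential decay of individual eigenfunctions.

Several ideas are borrowed. The rescaling inequality, with its distinction between clustered and split configurations, follows \cite{AW,FW}, and resampling comes from \cite{AENSS}. Section~\ref{sec:two} compares gradients of eigenvalues, as in Klopp's decorrelation estimates \cite{Kl}, and uses spectral averaging in the spirit of \cite{CHM}. The effect of small baths and rare regions on localized systems is discussed at a physical level in \cite{HNPRS,DH}.

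\section{Fractional moments and eigenfunction correlators}\label{sec:ec}

Constants may depend on the model, on $n$ and on an upper bound for the energy. It suffices to consider cells $\chi_\xbf$ with integer centers.

We use the standard interior estimate (cf.\ \cite{Sto}): if $\psi\in H^1_0(Y)$ solves $(H-z)\psi=0$ in the part of $Y$ within distance $1$ of $\supp\nabla\xi$, where $\xi$ is a smooth cutoff, then $\|[\Delta,\xi]\psi\|$ is bounded by a constant times the norm of $\psi$ on that part. It implies the usual geometric resolvent inequalities. Let $r\ge10$, $Y=X\cap B_r(\ubf)$ and $|\ubf-\vbf|\ge r+1$, and let $P_\lambda$ be an eigenprojection of $H_X$. Then
\begin{equation}\label{eq:GR}
\|\chi_\ubf G_X(z)\chi_\vbf\|\le C\Gamma(z)\|\id_YG_X(z)\chi_\vbf\|,\qquad\|\chi_\ubf P_\lambda\|\le C\Gamma(\lambda),
\end{equation}
where $\Gamma(z)=\sum_{|\ybf-\ubf|\ge r-5}\|\chi_\ubf G_Y(z)\chi_\ybf\|$, with $\Gamma=\infty$ on $\sigma(H_Y)$.

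We also quote two results from \cite[App.~A]{FW}, valid for any bounded interaction. The first goes back to \cite{AENSS}.
\begin{enumerate}
\item[(A1)] For $s<1$, $\Ex\|\chi_\xbf G_X(z)\chi_\ybf\|^s$ is bounded uniformly in $X,\xbf,\ybf$ and in nonreal $z$ from a bounded set.
\item[(A2)] Let $\Ex_\ybf$ be the average over the $\omega_\zeta$ with $|\zeta-y_j|\le r_U+2$, for one fixed $j$. Then $\Ex_\ybf\Tr\chi_\ybf P_J(H_X)\le C|J|$ for all intervals $J$ in a bounded set.
\end{enumerate}

\begin{proposition}\label{prop:ec}
Let $\varphi$ be a rate function with $\varphi(r)/\ln r\to\infty$. Suppose that there are $A,\mu>0$ and $s\in(0,1)$ such that, for all boxes $X$, all $E\le E_0^{(n)}+\eta$ and all $\ubf,\vbf$,
\begin{equation}\label{eq:S}
\Ex\|\chi_\ubf G_X(E)\chi_\vbf\|^s\le A|X|^Ae^{-\mu\varphi(|\ubf-\vbf|)}.
\end{equation}
Then, uniformly in $X$,
\begin{equation}\label{eq:EC}
\Ex\sum_{\lambda\le E_0^{(n)}+\eta}\|\chi_\xbf P_\lambda\|\,\|\chi_\ybf P_\lambda\|\le Ce^{-c\varphi(\dist_H(\xbf,\ybf))},
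\end{equation}
and all conclusions of Theorem~\ref{thm:main} hold on $[E_0^{(n)},E_0^{(n)}+\eta']$ for every $\eta'<\eta$.
\end{proposition}

\begin{proof}
For \eqref{eq:EC} we follow \cite[Sec.~2]{FW}. Let $L=\dist_H(\xbf,\ybf)$ be large. By symmetry, assume that some $y_j$ has distance $L$ from $\{x_1,\dots,x_n\}$. Apply \eqref{eq:GR} with $Y=X\cap B_{L/2}(\xbf)$. The function $\min\{1,C\Gamma\}$ does not depend on the variables averaged in (A2). Hence
\[
Q(\xbf,\ybf):=\Ex\sum_\lambda\|\chi_\xbf P_\lambda\|^2\|\chi_\ybf P_\lambda\|^2\le C\int_{E_0^{(n)}}^{E_0^{(n)}+\eta}\Ex\,\Gamma(E)^s\,dE\le Ce^{-c\varphi(L)}.
\]
For bounded $L$ the last bound follows from (A2). Since $\sum_\ubf\|\chi_\ubf P_\lambda\|^2\ge1$, the Cauchy--Schwarz inequality bounds the left side of \eqref{eq:EC} by $\sum_\ubf Q(\xbf,\ubf)^{1/2}Q(\ubf,\ybf)^{1/2}$. In each term one of the two distances is at least $L/2$, and a Hausdorff ball of radius $r\ge1$ contains $O(r^{dn})$ lattice points. This proves \eqref{eq:EC}.

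Strong resolvent convergence and Fatou's lemma give \eqref{eq:DL}. The right side of \eqref{eq:DL} is summable in $\ybf$, so the RAGE theorem gives pure point spectrum. These two steps are as in \cite[Sec.~2]{FW}.

It remains to treat complex energies. Let $L=|\xbf-\ybf|$ and $Y=\Omega^n\cap B_{L/2}(\xbf)$, and let $f(z)=\|\chi_\xbf G_Y(z)\chi_{\ybf'}\|^s$ with $|\xbf-\ybf'|\ge L/2-5$. The function $\ln f$ is subharmonic in the rectangle $(E_0^{(n)}-1,E_0^{(n)}+\eta)+i(0,2)$, with finitely many logarithmic singularities on its base. If $\nu_z$ is the harmonic measure, subharmonicity and H\"older's inequality give
\[
\ln\Ex f(z)\le\int\ln\Ex f\,d\nu_z .
\]
For $\Real z\in[E_0^{(n)},E_0^{(n)}+\eta']$ and $0<\Imag z<1$, the base has harmonic measure at least $c$. We use \eqref{eq:S} on the base and (A1) elsewhere, and find $\Ex f(z)\le Ce^{-c\varphi(L)}$. The lower half-plane is analogous. Now \eqref{eq:GR}, (A1) and the Cauchy--Schwarz inequality yield \eqref{eq:FM}, with exponent $s/2$ and with the distance $|\xbf-\ybf|$.
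\end{proof}

\section{Proof of multiparticle localization}\label{sec:loc}

We assume \eqref{eq:hyp} and set $\varphi_1(r)=r$ and $\varphi_m=\varphi_{m-1}\circ\ell_m$. These functions decrease with $m$, so all of them grow faster than $\ln r$. From now on $n$ denotes any particle number up to the one in Theorem~\ref{thm:main}.

\subsection{Systems with spectators}

A \emph{system} consists of a box $X$, a nonempty set $J$ of \emph{active} particles and an operator $H_X$ of the form above, with one change. For each \emph{spectator} $j\notin J$, the random potential acting on $x_j$ is replaced by a deterministic one with couplings in $\supp\rho$.

\begin{definition}
A system of $n$ particles is \emph{admissible} if all particles are active, or if there is a proper subset $J'\supset J$ of the particles with the following two properties.
\begin{enumerate}
\item[(a)] On $X$, every pair term $w(x_j-x_k)$ between $J'$ and its complement is bounded in modulus by $|X|^{-p_n}$.
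\item[(b)] The system formed by the particles in $J'$, on $\prod_{j\in J'}X_j$, is admissible.
\end{enumerate}
\end{definition}

Shrinking the box preserves admissibility. In this section and the next, $m=\#J$, and the cells $\chi_\ubf$ with $\ubf\in\Z^{dm}$ and the balls in \eqref{eq:GR} restrict only the active coordinates. We prove the following statements by induction.

\begin{quote}
$\mathrm S(n,m)$ \emph{with length} $\eta$: the bound \eqref{eq:S} holds with $\varphi=\varphi_m$, uniformly for all admissible systems of $n$ particles of which $m$ are active, and for all $E\le E_0^{(n)}+\eta$.
\end{quote}

By Jensen's inequality, $s$ may always be decreased. We take $s\le1/4$ and write $G_X=G_X(E)$. If the active factors of $X$ have diameter at most $3r$, with $r\ge1$, and the others at most $M\ge1$, Lemma~\ref{lem:wegner} gives
\begin{equation}\label{eq:W}
\Prob(\|G_X\|>t)\le Cr^{2dn}M^{d(n-m)}/t .
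\end{equation}
Consequently, for every $t>0$,
\begin{equation}\label{eq:PtoE}
\Ex\|\chi_\ubf G_X\chi_\vbf\|^s\le t^s+C(r^2M)^{dns}\,\Prob(\|\chi_\ubf G_X\chi_\vbf\|>t)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:split}
Assume $\mathrm S(n,m')$ for all $m'<m$. For small $s$ there are $A,\mu>0$ such that, in every admissible system with $m$ active particles and for large $r$,
\[
\Ex\|\chi_\ubf G_X\chi_\vbf\|^s\le A|X|^Ae^{-\mu\varphi_m(r)}\qquad\text{if }\diam\ubf\ge r/4,\ |\ubf-\vbf|\ge r/2.
\]
\end{lemma}

\begin{proof}
Split $J=J_1\cup J_2$ so that the two parts of $\ubf$ have distance at least $r/(4m)$. Let $\ell=c\,\ell_m(r)$ and $Y=X\cap B_\ell(\ubf)$. If $c$ is small, the two groups stay at distance at least $r/(8m)$ on $Y$, and the pair terms between them are at most
\[
C\big(\ell_m(r)/(8m)\big)^{-p_m}\le(2\ell)^{-p_m}.
\]
The two groups see disjoint sets of random variables. After conditioning on those of one group, $H_Y$ is therefore an admissible system whose active set is the other group.

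If $|\ybf-\ubf|\ge\ell-5$, one of the groups has moved by at least $\ell/2$. We declare that group active and obtain
\[
\Ex\|\chi_\ubf G_Y\chi_\ybf\|^{2s}\le A|X|^Ae^{-\mu\varphi_{m-1}(\ell/2)}\le A|X|^Ae^{-\mu c\varphi_m(r)/2}.
\]
The claim follows from \eqref{eq:GR}, \eqref{eq:W} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A rescaling inequality}

Fix $E$. If $m<n$, fix also an admissible system of size $M$, and let $X$ run over the boxes obtained from it by shrinking the active factors. If $m=n$, put $M=1$ and let $X$ run over all boxes. Define
\[
g(r)=\sup\Ex\|\chi_\ubf G_X\chi_\vbf\|^s,
\]
where the supremum is over all such $X$ and all $\ubf,\vbf$ with
\begin{equation}\label{eq:range}
\max_{j\in J}\diam X_j\le3r,\qquad|\ubf-\vbf|\ge r/2,\qquad\max_{j,k}|u_j-v_k|\ge r.
\end{equation}
Let $R=r_U+3$.

\begin{proposition}\label{prop:resc}
Under the assumption of Lemma~\ref{lem:split}, for small $s$ and large $r$,
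\begin{equation}\label{eq:resc}
g(2r+10R)\le C_0M^{dns}r^{4dn}g(r)^2+A(Mr)^Ae^{-\mu\varphi_m(r)}.
\end{equation}
The constants, and the lower bound on $r$, are independent of $E$ and of the system.
\end{proposition}

\begin{proof}
Let $X,\ubf,\vbf$ satisfy \eqref{eq:range} at scale $2r+10R$. If $\ubf$ or $\vbf$ has diameter at least $r/4$, Lemma~\ref{lem:split} gives the second term. Otherwise choose $a=u_j$ and $b=v_k$ with $|a-b|\ge2r+10R$.

Let $Y_a$ be the part of $X$ where all active particles lie in $B_{r+4R}(a)$. Put
\[
S_a=\{\zeta:r+2R\le|\zeta-a|\le r+4R\},\qquad F_a=\sum_{\zeta\in S_a}\sum_{i\in J}U(x_i-\zeta).
\]
Let $\widehat G_a$ be the resolvent on $Y_a$ with the variables in $S_a$ replaced by independent copies. Let $\xi_a$ be a cutoff which equals $1$ when all active particles are in $B_{r+3R}(a)$, and $0$ when one of them is outside $B_{r+3R+1}(a)$. Then $F_a\ge u_-$ within distance $1$ of $\supp\nabla\xi_a$. Define the same objects for $b$, and put $F=F_a+F_b$.

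For $f_a=\chi_\ubf f_a$ and $\psi_a=\widehat G_af_a$ we have
\[
(H_X-E)\xi_a\psi_a=f_a+F^{1/2}k_a,\qquad\|k_a\|\le C\|\id_{\{F_a>0\}}\psi_a\|,
\]
with $k_a$ supported in $Y_a$. Indeed, the commutator is controlled by the interior estimate, and the change of the potential is at most $CF_a$. The same holds for $b$, with $f_b=\chi_\vbf f_b$. As $Y_a$ and $Y_b$ are disjoint, it follows that $\langle f_b,G_Xf_a\rangle=\langle k_b,F^{1/2}G_XF^{1/2}k_a\rangle$. Hence
\[
\|\chi_\ubf G_X\chi_\vbf\|\le C\|\chi_\ubf\widehat G_a\id_{\{F_a>0\}}\|\,\|F^{1/2}G_XF^{1/2}\|\,\|\id_{\{F_b>0\}}\widehat G_b\chi_\vbf\|.
\]
The outer factors are independent of each other and of the original variables in $S_a\cup S_b$. By Lemma~\ref{lem:wegner}, the $s$th moment of the middle factor with respect to these variables is at most $Cr^{2dn}M^{dns}$.

The set $Y_a\cap\{F_a>0\}$ meets $O(r^{dn})$ cells $\ybf$. Each of them has a particle with $|y_i-a|\ge r$, and thus $|\ybf-\ubf|\ge3r/4$. So $Y_a,\ubf,\ybf$ satisfy \eqref{eq:range}, and each outer factor has $s$th moment at most $Cr^{dn}g(r)$.
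\end{proof}

We now iterate. Let $r_0$ be large, $r_{k+1}=2r_k+10R$, and $y_k=2C_0M^{dns}(3r_k)^{4dn}g(r_k)$. Then \eqref{eq:resc} gives
\[
y_{k+1}\le\tfrac12y_k^2+\tfrac12A'(Mr_k)^{A'}e^{-\mu\varphi_m(r_k)}.
\]
Suppose that, for some $0<\nu\le\mu/8$,
\begin{equation}\label{eq:start}
A'(Mr)^{A'}\le e^{\mu\varphi_m(r)/2}\quad\text{for all }r\ge r_0,\qquad y_0\le e^{-2\nu\varphi_m(r_0)}.
\end{equation}
Since $\varphi_m(r_{k+1}+10R)\le2\varphi_m(r_k+10R)\le4\varphi_m(r_k)$, induction gives $y_k\le e^{-\nu\varphi_m(r_k+10R)}$ for all $k$. If $|\ubf-\vbf|\ge2r_0$, choose $k$ with $2r_k\le|\ubf-\vbf|<6r_k$ and apply \eqref{eq:GR} with radius $r_k+5$. Together with \eqref{eq:W} this gives
\begin{equation}\label{eq:end}
\Ex\|\chi_\ubf G_X\chi_\vbf\|^{s/2}\le C|X|^Ce^{-\nu\varphi_m(|\ubf-\vbf|)/12}.
\end{equation}
If also $\varphi_m(r_0)\le C\ln|X|$, then \eqref{eq:W} extends \eqref{eq:end} to $|\ubf-\vbf|<2r_0$, with a larger $C$.

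\subsection{Initial length scale estimates}

We begin with systems which have spectators.

\begin{lemma}\label{lem:spect}
Let $m<n$, and assume $\mathrm S(n',m)$ for $m\le n'<n$, with a length greater than $\eta$. There is $\delta_0>0$, depending only on $n,d,p_n$, with the following property. Given $K$, let $K'$ and then $M$ be sufficiently large, and let $\varphi_m(r)=K'\ln M$. Then, for $X,\ubf,\vbf$ as in \eqref{eq:range} and $E\le E_0^{(n)}+\eta$,
\[
\Prob(\|\chi_\ubf G_X\chi_\vbf\|>M^{-K})\le M^{-\delta_0}.
\]
\end{lemma}

\begin{proof}
Note that $r=M^{o(1)}$. By admissibility,
\[
H_X=H^0+W,\qquad H^0=H'\otimes\id+\id\otimes H'',\qquad\|W\|\le CM^{-p_n}.
\]
Here $H'$ is an admissible system of $n'<n$ particles, and $H''\ge E_0^{(n-n')}$ is deterministic. The resolvent $G^0=(H^0-E)^{-1}$ is the direct sum of the resolvents of $H'$ at the energies $E-\lambda$, $\lambda\in\sigma(H'')$. By \eqref{eq:subadd}, these energies are at most $E_0^{(n')}+\eta$. At most $CM^{dn}$ of them exceed $E_0^{(n')}-1$, and to these we apply $\mathrm S(n',m)$. To the others we apply the Combes--Thomas estimate. Thus, for any $K'',\theta>0$ and large $K'$, with probability at least $1-M^{-K''}$,
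\begin{equation}\label{eq:free}
\|\chi_\ybf G^0\chi_{\ybf'}\|\le M^{-K''}\qquad\text{whenever }|\ybf-\ybf'|\ge\theta r.
\end{equation}

Suppose that $p_n>(n-1)d$, and put $\delta_0=(p_n-(n-1)d)/3$. By \eqref{eq:W}, $\|G^0\|\le M^{p_n-\delta_0}$ outside an event of probability $M^{-2\delta_0+o(1)}$. Choose $k_0$ so that the Neumann series $\sum_kG^0(-WG^0)^k$, truncated to $k<k_0$, then has remainder at most $M^{-K}/2$. In each retained term, insert sums over cells between the factors. One of the resolvents has to bridge a distance of at least $r/(2k_0)$. So \eqref{eq:free}, with $\theta=1/(2k_0)$ and large $K''$, bounds the retained terms by $M^{-K}/2$.

The remaining case is $n=2$ and $d/2<p_2\le d$, with $\rho$ of bounded variation. It is treated in Section~\ref{sec:two}.
\end{proof}

\begin{lemma}\label{lem:full}
Let $m=n$ and $q>0$. For all sufficiently large $r$, one has $g(r)\le r^{-q}$ in each of the following cases.
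\begin{enumerate}
\item[\rm(i)] $\mathrm S(1,1)$ holds with length $\eta$, $E\le E_0^{(n)}+\eta$, and $\alpha$ is small enough depending on $r$.
\item[\rm(ii)] $E\le E_0^{(n)}+1/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a$ be large and let $G^0$ be the resolvent at $\alpha=0$. Choose $j$ with $|u_j-v_j|\ge r/2$, and let $h$ be the one-particle operator on $X_j$. Then $G^0$ is a direct sum of resolvents of $h$, at random energies which are at most $E_0^{(1)}+\eta$ by \eqref{eq:subadd}. Outside an event of probability $Cr^{2dn-a}$, all of them have norm at most $r^a$.

Cover $[E_0^{(1)}-1,E_0^{(1)}+\eta]$ by a grid of spacing $r^{-3a}$. By $\mathrm S(1,1)$, outside an event of probability $r^{-a}$, we have $\|\chi_{u_j}(h-E')^{-1}\chi_{v_j}\|\le r^{-a}$ at every grid point $E'$. The resolvent identity, and the Combes--Thomas estimate below the grid, give $\|\chi_\ubf G^0\chi_\vbf\|\le3r^{-a}$. If the interaction has norm at most $r^{-3a}$, it changes the resolvent by at most $2r^{-a}$. Now apply \eqref{eq:PtoE}.

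(ii) By Lemma~\ref{lem:lif}, $H_X\ge E+1/r$ outside an event whose probability is smaller than any given power of $1/r$. In that case the Combes--Thomas estimate gives $\|\chi_\ubf G_X\chi_\vbf\|\le Cre^{-c\sqrt r}$. Apply \eqref{eq:PtoE} again.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We prove $\mathrm S(n,m)$ by induction on $n$ and, for fixed $n$, on $m$. For $m=1$ the assumption of Lemma~\ref{lem:split} is empty.

Let $m<n$. Take any length smaller than those obtained for fewer particles. Choose $s\le\delta_0/(16dn)$ small enough for Proposition~\ref{prop:resc}, put $K=\delta_0/s$, and let $\varphi_m(r_0)=K'\ln M$ with $K'$ large. For large $M$ the first condition in \eqref{eq:start} holds. Lemma~\ref{lem:spect} and \eqref{eq:PtoE} give
\[
y_0\le M^{2dns-\delta_0/2+o(1)}\le M^{-\delta_0/4}.
\]
So the second condition holds with $\nu=\min\{\mu/8,\delta_0/(8K')\}$. This number does not depend on $M$, and \eqref{eq:end} yields $\mathrm S(n,m)$. Systems of bounded size are covered by \eqref{eq:W}.

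Let $m=n$. Fix a large $r_0$ for which the first condition in \eqref{eq:start} holds. It is enough to arrange $g(r_0)\le r_0^{-4dn-1}$, since then $y_0\le1/2$ and the second condition holds for some $\nu>0$. In case (ii), Lemma~\ref{lem:full}(ii) achieves this once the length is at most $1/r_0$. In case (i) with $n\ge2$, Lemma~\ref{lem:full}(i) achieves it once $\alpha$ is small. Here the constants from earlier steps are uniform in small $\alpha$, so $r_0$ can be chosen first.

In case (i) with $n=1$, the initial estimate follows from the hypothesis, with length $\eta_1$. Indeed, Fatou's lemma extends \eqref{eq:FM} to real energies. Energies below $E_0^{(1)}$ are covered because the resolvent kernel is nonnegative and increasing in $E$ there.

We have proved $\mathrm S(n,n)$, with some positive length in case (ii) and with any prescribed length below $\eta_1$ in case (i). Proposition~\ref{prop:ec} completes the proof. \qed

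\section{Two particles: averaging over energy differences}\label{sec:two}

We complete the proof of Lemma~\ref{lem:spect}. Now $r=K'\ln M$ and
\[
H_X=h\otimes\id+\id\otimes h''+W,\qquad\|W\|\le\eps:=CM^{-p_2},
\]
where $h$ is random and $h''$ is deterministic. Put $\delta=(2p_2-d)/20$, so that $\eps^2M^d=CM^{-20\delta}$. We prove the lemma with $\delta_0=\delta/2$. In this section $\lesssim$ allows a constant and a power of $\ln M$, and an event is \emph{likely} if its complement has probability $\lesssim M^{-\delta}$.

The Neumann series around $H^0$ need no longer converge. We shall treat exactly the part of $W$ which keeps the active particle in one of several slabs, and expand in the remainder. Let $\mathrm S(1,1)$ hold with length $\eta_1>\eta$, and fix $\eta'\in(\eta,\eta_1)$. Write $U_\zeta=U(\cdot-\zeta)$. The number of sites that affect $h$, and the number of eigenvalues of $h$ below $E_0^{(1)}+\eta_1$, are $\lesssim1$.

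\medskip\noindent\emph{Step 1: groups of close eigenvalues.}
Let $\Delta=M^{-3\delta}$, and cut the spectrum of $h$ at all gaps longer than $\Delta$. The pieces which meet $(-\infty,E_0^{(1)}+\eta']$ are called groups. They have diameter at most $\Delta'\lesssim\Delta$. Let $\pi_g$ be their spectral projections. We claim that the following is likely:
\begin{equation}\label{eq:scalar}
\dist(\pi_gU_\zeta\pi_g,\R\pi_g)\lesssim M^{-\delta}\qquad\text{for all }g,\zeta.
\end{equation}

Vary one coupling $t=\omega_\zeta$. By Rellich's theorem the ordered eigenvalues $\lambda_a$ are piecewise analytic. In an analytic eigenbasis and away from finitely many $t$, the matrix elements of $U_\zeta$ satisfy $U_{aa}=\lambda_a'$, and $U_{ab}=0$ if $a\ne b$ and $\lambda_a=\lambda_b$. The sums $\Sigma_i=\lambda_1+\dots+\lambda_i$ are concave with derivative $\lesssim1$. Hence each $\lambda_a'$ has total variation $\lesssim1$. Second-order perturbation theory gives
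\[
-\Sigma_i''\ge\frac{2|U_{ab}|^2}{\lambda_b-\lambda_a}\qquad\text{if }a\le i<b,\ \lambda_i<\lambda_{i+1}.
\]
With $f=\lambda_b-\lambda_a$ and $a<b$, it follows that $\int|U_{ab}|^2\id_{\{f\le\Delta'\}}dt\lesssim\Delta'$. An integration by parts also gives
\[
\int|U_{bb}-U_{aa}|^2\id_{\{f\le\Delta'\}}dt=\int f'\,d\min\{f,\Delta'\}\lesssim\Delta'.
\]
Markov's inequality at the level $M^{-2\delta}$ proves the claim. We now fix a realization satisfying \eqref{eq:scalar}.

\medskip\noindent\emph{Step 2: classes of groups.}
Let $k$ be a large integer, to be chosen in terms of $K$. Divide $\Z^d$ into consecutive parallel slabs $S_0,\dots,S_k$. The outer ones are half-spaces containing $\ubf$ and $\vbf$, and the others have width at least $r/(4k)$. Put $F_i=\sum_{\zeta\in S_i}U_\zeta$, $F_{\le i}=F_0+\dots+F_i$ and $F=F_{\le k}\ge u_-$.

There are $\lesssim1$ ratios $\Tr\pi_gF_{\le i}/\Tr\pi_gF$. Choose $\vartheta\in(0,1)$ at distance $\gtrsim1$ from all of them and from $0$. The \emph{class} of $g$ is the least $i$ whose ratio exceeds $\vartheta$. By \eqref{eq:scalar} there is $b\gtrsim1$, $b\le u_-$, such that for $-1\le i\le k$
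\begin{equation}\label{eq:sign}
\pi_g(F_{\le i}-\vartheta F)\pi_g\ \begin{cases}\ge b\,\pi_g&\text{if the class of $g$ is at most }i,\\ \le-b\,\pi_g&\text{otherwise.}\end{cases}
\end{equation}
In particular $\pi_gF_i\pi_g\ge2b\pi_g$ if $g$ has class $i$.

\medskip\noindent\emph{Step 3: averaging.}
Let $\sigma=M^{-5\delta}$. Let $\tau\in\R^{k+1}$ be an independent random vector with density proportional to $(\sigma^2-\|\tau\|_2^2)_+^2$, and replace $h$ by $h(\tau)=h+\sum_i\tau_iF_i$. Since $\rho$ has bounded variation, this changes the law of the relevant couplings by $\lesssim\sigma$ in total variation. It therefore suffices to prove that the desired bound is likely for the new operator $H(\tau)$.

For complex $\tau$ in a ball of radius $\gtrsim\Delta$, the Riesz projections $\pi_g(\tau)$ are analytic. Include the complementary projection in the sums
\[
S=\sum_g\pi_g(\tau)\pi_g,\qquad S^\sharp=\sum_g\pi_g\pi_g(\tau),\qquad\mathcal U=S(S^\sharp S)^{-1/2}.
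\]
Then $\mathcal U$ is analytic, unitary for real $\tau$, and intertwines $\pi_g$ with $\pi_g(\tau)$. Also $\pi_g\,\partial\mathcal U(0)\,\pi_g=0$.

Let $P''$ be the spectral projection of $h''$ onto $(-\infty,E_0^{(1)}+\eta']$. Its rank is at most $CM^d$. Define
\[
\Pi_i(\tau)=\sum_{g\text{ of class }i}\pi_g(\tau)\otimes P'',\qquad H_{ij}(\tau)=\mathcal U^{-1}\Pi_iH(\tau)\Pi_j\,\mathcal U.
\]
These are analytic matrices between fixed spaces. For $i\ne j$ only $W$ contributes, so $\|H_{ij}\|_{\rm HS}^2\lesssim M^{-20\delta}$. For $\|\tau\|_2\le2\sigma$, Cauchy's estimates show that $\partial_{\tau_l}H_{ii}$ differs from $\bigoplus_g\pi_gF_l\pi_g\otimes P''$ by $\lesssim(\sigma+\eps)/\Delta$, which is much smaller than $b$.

For $i<j$ we claim that the measure
\begin{equation}\label{eq:meas}
(A,B)\longmapsto\Ex_\tau\|\id_A(H_{ii})H_{ij}\id_B(H_{jj})\|_{\rm HS}^2
\end{equation}
on $\R^2$ has density $\lesssim M^{-20\delta}\sigma^{-2}=M^{-10\delta}$. Its Poisson regularization is a combination of four terms
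\[
\Ex_\tau\Tr\big[H_{ji}(H_{ii}-z)^{-1}H_{ij}(H_{jj}-z')^{-1}\big],\qquad z,z'\notin\R.
\]
Along the direction in $\tau$ which corresponds to $F$, both $H_{ii}$ and $H_{jj}$ increase. Along the one which corresponds to $F_{\le i}-\vartheta F$, the first increases and the second decreases, by \eqref{eq:sign}. So for each of the four terms there is a direction in which a complex displacement $t$, $\Imag t>0$, moves the numerical ranges of $H_{ii}$ and $H_{jj}$ away from $z$ and $z'$. Both resolvents are then $\lesssim1/\Imag t$.

Integrate first along the chords of the ball in this direction. On a chord $[-a,a]$ the weight is $(a^2-t^2)^2$. We deform the chord to the upper semicircle, on which $|a^2-t^2|=2a\Imag t$. The weight cancels both singularities, and the chord integral is $\lesssim\sigma^3M^{-20\delta}$. The transverse integration gives $\sigma^k$ and the normalization gives $\sigma^{-k-5}$. This proves the claim.

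The eigenvalues of $H_{ii}$ increase at a rate at least $c$ in the direction of $F$. Hence it is likely that $\dist(E,\sigma(H_{ii}))\ge M^{-d-6\delta}$ for all $i$. Integrate $|\lambda-E|^{-1}|\lambda'-E|^{-1}$ against \eqref{eq:meas} over the remaining range, and apply Markov's inequality. We find that it is also likely that
\begin{equation}\label{eq:hop}
\big\||H_{ii}-E|^{-1/2}H_{ij}|H_{jj}-E|^{-1/2}\big\|^2\le M^{-9\delta}\qquad\text{for all }i\ne j.
\end{equation}

\medskip\noindent\emph{Step 4: expansion.}
All operators are now taken at $\tau$. Put
\[
Q=\id-\sum_i\Pi_i,\qquad H_1=\sum_i\Pi_iH\Pi_i+QH^0Q,\qquad W_1=H-H_1=W-\sum_i\Pi_iW\Pi_i,
\]
and $G_1=(H_1-E)^{-1}$. Since $E\le2E_0^{(1)}+\eta$ and $\eta<\eta'$, we have $Q(H^0-E)Q\ge cQ$. Thus $\|G_1\|\le M^{d+6\delta}$. By \eqref{eq:hop} and $\eps M^{d/2+3\delta}\le CM^{-7\delta}$,
\[
\big\||G_1|^{1/2}W_1|G_1|^{1/2}\big\|\le M^{-\delta}.
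\]
So for some $k_0$ depending on $K$, the series $\sum_lG_1(-W_1G_1)^l$, truncated to $l<k_0$, has remainder at most $M^{-K}/2$.

Let $K''$ be given and let $K'$ be large. By \eqref{eq:EC} for one particle, it is likely that all normalized eigenfunctions $\psi$ of $h(\tau)$ below $E_0^{(1)}+\eta_1$ satisfy $\|\chi_x\psi\|\|\chi_y\psi\|\le M^{-K''}$ for $|x-y|\ge r/(8k)$. It is also likely that \eqref{eq:free} holds with $\theta=1/(8k)$, and that $\|G^0\|\le M^{d+\delta}$.

An eigenfunction of class $i$ has $\langle\psi,F_i\psi\rangle\ge b$. Hence $\|\chi_x\Pi_i\|\lesssim M^{-K''}$ unless $x\in S_{i-2}\cup\dots\cup S_{i+2}$. It follows that $W_1$ changes the slab index by at most $4$, and $G_1=\sum_i\Pi_iG_1\Pi_i+QG^0$ by at most $5$, up to errors $M^{C-K''}$ with $C$ independent of $K''$. We choose $k=10k_0$, then $K''$, and then $K'$. No retained term connects $S_0$ with $S_k$ except through these errors, so their sum contributes at most $M^{-K}/2$. \qed

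\section{Absence of exponential decay below the threshold}\label{sec:ex}

We work in the model of Theorem~\ref{thm:ex}, with notation independent of Sections~\ref{sec:loc} and \ref{sec:two}. The first particle will move along a chain of wells, and the second in a shorter, almost clean interval. We tune each well to resonance with one level of the second particle. These levels are so dense that the tuning costs very little probability.

Fix $u\in(0,1/4)$. Let $D$ be an even integer, large depending on $u$, and put $\gamma=\pi^2/D^2\le u/2$ and $E=3\gamma$. For an integer $\ell\to\infty$ define
\begin{equation}\label{eq:par}
\begin{gathered}
N=\lceil e^{\ell^2}\rceil,\qquad K=\ell^2N,\qquad L=(K+1)\ell,\qquad x_a=a\ell,\\
m=\lceil\ell^{4/3}\rceil,\qquad\delta=\ell^{-8},\qquad\varrho=e^{\sqrt\ell},\qquad T=\varrho^{-2}N^{-1}.
\end{gathered}
\end{equation}
Constants may depend on $u$. We write $A\prec B$ for $|A|\le N^{o(1)}B$, and note that $e^{C\ell}\prec1$ and $\varrho^{2m}\prec1$. Let $h$ and $h''$ be the one-particle Dirichlet operators on $(0,L)$ and $(0,N)$, with independent potentials.

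\begin{proposition}\label{prop:ex}
For large $\ell$ there is a real trigonometric polynomial $v$ with $\|v\|_\infty\prec N^{-1/2}$ and the following property. Let $H=h\otimes\id+\id\otimes h''+\alpha v(x-y)$, and let $|E'-E|\le N^{-2}$. Then, with probability at least $e^{-3uL/2}$,
\[
\|\id_{\{x>3L/4\}}(H-E')^{-1}\id_{\{x<L/4\}}\|\ge e^{-o(L)}.
\]
This holds uniformly for $\alpha$ in a compact subset of $(0,\infty)$.
\end{proposition}

The coupling $\alpha$ only multiplies the amplitude $\eps$ below by a constant. We write the proof for $\alpha=1$.

\subsection{A chain of wells}

The wells are the intervals $[x_a-D/2,x_a+D/2)$, $a=1,\dots,K$. We condition on the event $\mathfrak B$ that all other couplings of $h$ are at least $u$. Its probability is at least $(1-u)^L\ge e^{-4uL/3}$. In well $a$, let the first coupling be $\theta_a\in[0,\gamma]$, and let the others exceed $\theta_a$ by offsets in $[0,\gamma/100]$. This change of variables has Jacobian $1$.

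After rescaling lengths by $D$, the barrier height tends to infinity as $D\to\infty$. So for large $D$ the following holds. The Dirichlet operator on $(x_a,x_{a+1})$ is at least $3.9\gamma$. The Dirichlet ground state energy $\mu_a$ on $(x_{a-1},x_{a+1})$ lies in $\theta_a+[0.9\gamma,1.1\gamma]$. By the min-max principle, $h$ has $K$ eigenvalues below $2.1\gamma$ and no others below $3.9\gamma$. Let $P$ be the spectral projection for these $K$ eigenvalues, and $Q=\id-P$.

We assign to the wells the energy windows
\[
J_a=\tfrac32\gamma+3\delta\,(a\bmod2m)+[0,\delta].
\]
We use the norms $\|A\|_\beta=\max_\pm\|e^{\pm\beta x}Ae^{\mp\beta x}\|$, where $x$ acts on a well index $a$ as multiplication by $x_a$. They are nondecreasing in $\beta\ge0$.

\begin{lemma}\label{lem:chain}
There are a deterministic $t\in[e^{-C\ell},e^{-c\ell}]$, a constant $\beta_0>0$ and an event for the barriers, of conditional probability at least $(c/\ell)^K$, on which the following holds for all offsets. There are intervals $\Theta_a\subset[0,\gamma]$ and, for $\theta\in\prod_a\Theta_a$, numbers $\lambda_a$ and real unit vectors $\psi_a$ with these properties.
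\begin{enumerate}
\item[\rm(a)] $\lambda_a=\bar\mu_a(\theta_a)+O(e^{-c\ell})$, where $\bar\mu_a:\Theta_a\to J_a$ is an increasing $1$-Lipschitz bijection. As functions of $\theta$ in the maximum norm, $\lambda_a$ and $\psi_a$ are Lipschitz with constants $1$ and $\ell^C$.
\item[\rm(b)] $|\psi_a(x)|\le Ce^{-c|x-x_a|}$ and $\int|\psi_a\psi_b|\le(\ell^{11}t)^{|a-b|}$.
\item[\rm(c)] If $q\asymp|\lambda_a-\lambda_{a+1}|$, then $\int\psi_a\psi_{a+1}e^{iq(x-x_a)}dx=iF(1+o(1))$ with $F$ real and $|F|\asymp\ell t$.
\item[\rm(d)] Let $\Psi:\C^K\to L^2(0,L)$ have the columns $\psi_a$. There is an isometry $\Phi$ onto the range of $P$, with columns $\phi_a$, such that
\[
\|\Phi-\Psi\|_{\beta_0}+\|\Phi^*h\Phi-\diag(\lambda_a)\|_{\beta_0}\le N^{-10}.
\]
The $\beta_0$-norms of $\Phi$, $Q$ and $Q(h-z)^{-1}$, $z\le E$, are bounded by $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le\lambda\le E$, let $f_b=f_b(\cdot,\lambda)$ solve $hf=\lambda f$ on the two intervals adjacent to $x_b$, with $f_b(x_b)=1$ and $f_b=0$ outside $(x_{b-1},x_{b+1})$. Since $\lambda$ lies below the Dirichlet spectrum of these intervals by a fixed amount, $0\le f_b\le Ce^{-c|x-x_b|}$ and $\|f_b\|\asymp1$. Put
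\[
t_b=f_{b+1}'(x_b+)=-f_b'(x_{b+1}-),\qquad\sigma_b=f_b'(x_b-)-f_b'(x_b+).
\]
A function $\psi=\sum_b\psi(x_b)f_b$ solves the eigenvalue equation across $x_b$ exactly when
\begin{equation}\label{eq:jacobi}
\sigma_b\psi(x_b)=t_{b-1}\psi(x_{b-1})+t_b\psi(x_{b+1}).
\end{equation}
Green's identity gives
\begin{equation}\label{eq:green}
\sigma_b(\lambda)=\int_\lambda^{\mu_b}\|f_b\|^2\,d\lambda',\qquad t_b(\lambda)-t_b(\lambda')=(\lambda-\lambda')\int f_b(\cdot,\lambda)f_{b+1}(\cdot,\lambda').
\end{equation}

On $(x_b,x_{b+1})$, the function $f_bf_{b+1}/t_b$ is the diagonal of the Dirichlet Green function, and so is bounded. Hence $\partial_\lambda\ln t_b\le C\ell$. In the same way, the derivative of $\ln t_b$ with respect to a coupling is bounded. For $|\lambda-3\gamma/2|\le\ell^{-6}$, a range which contains all windows, $t_b$ is therefore comparable to its value $t_b^0$ at $\lambda=3\gamma/2$ with zero potential in the wells. The variables $t_1^0,\dots,t_{K-1}^0$ are i.i.d.\ with values in $[e^{-C\ell},e^{-c\ell}]$. Some interval $[t,2t]$ thus has probability at least $c/\ell$. Our event is that all $t_b^0$ lie in it. Then $t_b\asymp t$ in the above range, and the last integral in \eqref{eq:green} is at most $C\ell t$.

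Let $\bar\mu_a(\theta_a)$ be the value of $\mu_a$ at $\theta_{a\pm1}=0$, and put $\Theta_a=\bar\mu_a^{-1}(J_a)$. The decay of $f_a$ gives $\mu_a=\bar\mu_a+O(e^{-c\ell})$. Consider the Dirichlet operator on $(x_{a-m},x_{a+m})\cap(0,L)$. The wells whose centers lie in this interval have distinct windows. The functions $f_b(\cdot,\mu_b)$, smoothly cut off at the ends of their supports, are quasimodes with error $O(e^{-c\ell})$. By counting, they account for all eigenvalues below $E$. Let $\lambda_a$ be the eigenvalue near $\mu_a$, and $\psi_a$ its eigenfunction with $\psi_a(x_a)>0$. It is separated from the other eigenvalues by at least $\delta$, which proves (a).

For the other wells $b$ in this interval, $|\sigma_b(\lambda_a)|\asymp|\lambda_a-\lambda_b|\ge\delta$. Solving \eqref{eq:jacobi} inward from the endpoints gives
\[
\psi_a(x_a)\asymp1,\qquad|\psi_a(x_b)|\le C(Ct/\delta)^{|a-b|},\qquad|\psi_a(x_{a\pm1})|\asymp t/|\lambda_a-\lambda_{a\pm1}|.
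\]
This and the overlap bound $C\ell t$ imply (b).

In particular, after a change of size $e^{-cm\ell}$ near the endpoints, $\psi_a$ is a quasimode of $h$ with error $e^{-cm\ell}$. This is smaller than every power of $1/N$. For $0<|a-b|<2m$ we have $|\lambda_a-\lambda_b|\ge\delta$, hence $\langle\psi_a,\psi_b\rangle=O(e^{-cm\ell})$. For $|a-b|\ge2m$ the supports do not overlap. The gap between $2.1\gamma$ and $3.9\gamma$ gives Combes--Thomas bounds for $P$ and for $Q(h-z)^{-1}=(h+4\gamma P-z)^{-1}Q$. For small $\beta_0$, it follows that $Q\Psi$ and $\Psi^*\Psi-\id$ are $O(e^{-cm\ell})$ in the $\beta_0$-norm. Then $\Phi=P\Psi(\Psi^*P\Psi)^{-1/2}$ satisfies (d).

For (c), put $\Delta=|\lambda_a-\lambda_{a+1}|\in[\delta,\ell^{-6}]$ and expand both functions in the $f_b$. The product $\psi_a\psi_{a+1}$ contains two terms of mass $\asymp t/\Delta$, concentrated within distance $O(1)$ of $x_a$ and of $x_{a+1}$. The remaining terms have $j$th absolute moment $O(\ell^{j+1}t)$ about $x_a$, for $j=1,2$. So the first moment of the product has modulus $\asymp\ell t/\Delta$, and its second absolute moment is $O(\ell^2t/\Delta)$. Its integral is $O(e^{-cm\ell})$. Since $q\ell\to0$, Taylor's formula proves (c).
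\end{proof}

\subsection{Choice of the interaction}

Let $q_j=\pi j/N$ and $e_k(y)=\sqrt{2/N}\sin(q_ky)$. Let $B$ be the set of even integers in $[\ell^{-9}N,\ell^{-5}N]$. We put
\begin{equation}\label{eq:v}
v(x)=\frac{\eps}{\sqrt N}\sum_{j\in B}\Real(z_je^{iq_jx}),\qquad\eps=\frac{T\sqrt N}{t}\prec N^{-1/2},\qquad z_j\in\Big\{\frac{\pm1\pm i}{\sqrt2}\Big\}.
\end{equation}
Write $v_{kl}(x)=\langle e_k,v(x-\cdot)e_l\rangle$. Direct integration gives $|v_{kl}|\le C\eps N^{-1/2}\ln N$. It also gives
\begin{equation}\label{eq:exact}
v_{kl}(x)=\frac{\eps}{2\sqrt N}\Real(z_je^{iq_jx})\qquad\text{if }j=|k-l|\in B,\ k+l\notin B.
\end{equation}
From now on $k$ and $k'$ denote indices with $q_k^2,q_{k'}^2\in[\gamma,2\gamma]$.

\begin{lemma}\label{lem:phases}
The $z_j$ can be chosen so that the following holds, uniformly in all variables.
\begin{enumerate}
\item[\rm(a)] $\|v\|_\infty\prec N^{-1/2}$, and $v_{kk'}(x)\prec N^{-3/2}$ if $|k-k'|\le2N^{0.9}$.
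\item[\rm(b)] For each $a$ and each run of at least $\sqrt N$ consecutive elements of $B$, at least a third of its elements satisfy $|\Imag(z_je^{iq_jx_a})|\ge1/2$.
\item[\rm(c)] With $\iota_{kk'}=N^{-1}\int_0^Ne^{i(q_{k'}-q_k)y}dy$,
\begin{equation}\label{eq:second}
\sum_{l'\le l}v_{kl'}(x)v_{l'k'}(x')-\frac{\eps^2}{4N}\sum_{\substack{j\in\pm B\\ k'+j\le l}}\Real\big(e^{iq_j(x-x')}\iota_{kk'}\big)\prec N^{-3/2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all signs independently at random. Since $v$ is $N$-periodic and $\|v'\|_\infty\prec1$, it suffices to take $x,x'$ from a grid of spacing $N^{-5}$ in $[0,N]$. As $v_{kl}\prec1/l$ for $l\ge3N$, it suffices to take $l\le N^{10}$. So there are only polynomially many conditions.

In (a), the coefficient of each sign in $v_{kk'}$ is $O(\eps\ell^9N^{-3/2})$. In (b), each index is good with probability at least $1/2$. Hoeffding's inequality proves both statements.

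For (c), let $\pi_l$ project onto the span of $e_1,\dots,e_l$. The first sum in \eqref{eq:second} is a quadratic form in the signs. Up to phases, its coefficients are
\[
\frac{\eps^2}{4N}\langle e^{iq_jy}e_k,\pi_le^{iq_{j'}y}e_{k'}\rangle,\qquad j,j'\in\pm B.
\]
The functions $g_j=N^{-1/2}e^{iq_jy}$ with even $j$ are orthonormal. So the matrix of these inner products has norm at most $2$ and Hilbert--Schmidt norm $O(\sqrt N)$. By the Hanson--Wright inequality \cite{RV}, the form differs from its mean by $\prec\eps^2N^{-1/2}$, except with superpolynomially small probability.

The mean is the sum of the diagonal coefficients times $e^{iq_j(x-x')}$. Insert
\[
e^{iq_jy}e_k=\frac{g_{j+k}-g_{j-k}}{i\sqrt2},\qquad\|\pi_lg_j-\id_{\{|j|\le l\}}g_j\|\le C\big(1+\big||j|-l\big|\big)^{-1/2}.
\]
The errors sum to $O(\eps^2N^{-1/2})$, and the cross terms $\langle g_{\mp k},g_{\pm k'}\rangle$ are $O(1/N)$. The two remaining terms are complex conjugates after the substitution $j\mapsto-j$. This gives \eqref{eq:second}.
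\end{proof}

We fix such a $v$. It does not depend on the realization of the potential.

\subsection{Tuning the wells}

The interaction shifts the energy of $\psi_a\otimes e_k$ to second order by
\[
s_a(k)=-\frac{\eps^2}{4N}\sum_{j\in\pm B}\Big[\big\langle e^{iq_jx}\psi_a,Q(h+q_{k+j}^2-E)^{-1}e^{iq_jx}\psi_a\big\rangle+\frac{|\langle\psi_a,e^{iq_jx}\psi_a\rangle|^2}{q_{k+j}^2-q_k^2}\Big],
\]
as the next subsection will confirm. The denominators have modulus at least $c\ell^{-9}$. Hence $s_a(k)$ and its Lipschitz constant in $\theta$ are $\prec N^{-1}$, and $s_a(k+1)-s_a(k)\prec N^{-2}$. Put
\[
d_a(k,\theta)=\lambda_a+q_k^2+s_a(k)-E.
\]

Call a sequence of even integers $k_1,\dots,k_K$ \emph{allowed} if each $E-q_{k_a}^2$ lies in the middle third of $J_a$, and each $j_a=|k_a-k_{a+1}|$ satisfies the inequality in Lemma~\ref{lem:phases}(b) at $x_a$. The spacing of the windows ensures that $j_a\in B$. Choosing the $k_a$ one after another, we find at least $(c\delta N)^K$ allowed sequences.

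For an allowed sequence, $d_a(k_a,\cdot)$ has opposite signs on the two faces of $\prod_b\Theta_b$ in direction $a$. By the Poincar\'e--Miranda theorem these $K$ functions have a common zero. It lies at distance at least $\delta/4$ from the boundary. On the cube of radius $T$ around it,
\begin{equation}\label{eq:tuned}
|d_a(k_a,\theta)|\le2T\qquad\text{for all }a.
\end{equation}
Since $d_a(k+1,\theta)-d_a(k,\theta)\ge c/N>4T$, the cubes of different sequences are disjoint. Their total volume is at least $(c\delta NT)^K=e^{-O(K\sqrt\ell)}$.

We also require all couplings of $h''$ to be at most $N^{-2}$. This has probability $N^{-2N}=e^{-O(K)}$. The offsets contribute a factor $c^K$. Altogether, given $\mathfrak B$, all these conditions hold with probability at least $e^{-O(K\sqrt\ell)}=e^{-o(L)}$.

\subsection{Proof of Proposition \ref{prop:ex}}

Fix a realization which satisfies the conditions above. Operator errors are measured in the norm $\|\cdot\|_\beta$ with $\beta=\ell^{-1/2}$, so that $e^{\beta\ell}=\varrho$. The potential of $h''$, the difference $E'-E$ and the errors in Lemma~\ref{lem:chain}(d) are $O(N^{-2})$, and will be absorbed in the error terms.

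\medskip\noindent\emph{Step 1: elimination of distant levels.}
Let $\Pi$ project onto the span of the $\phi_a\otimes e_k$ with $|k-k_a|\le N^{0.9}$. By \eqref{eq:tuned}, $\lambda_a+q_{k_a}^2-E\prec N^{-1}$. So the compression of $H-E'$ to the complement of this space differs by $\prec N^{-1/2}$ from an operator whose inverse is $\mathcal R=\bigoplus_lR_l$, where
\[
R_l=Q(h+q_l^2-E)^{-1}+\sum_{b:\,|l-k_b|>N^{0.9}}\frac{|\phi_b\rangle\langle\phi_b|}{q_l^2-q_{k_b}^2}.
\]
We have $\|\mathcal R\|_\beta\le CN^{0.1}$. The compression is therefore invertible, and the Schur complement on the range of $\Pi$ is
\[
\mathcal M=\diag(\lambda_a+q_k^2-E)+\Pi v\Pi-\Pi v\mathcal Rv\Pi+O(N^{-1.2}).
\]
Within this error we may replace all $\phi_b$ by $\psi_b$.

The entry of $v\mathcal Rv$ between $(a,k)$ and $(b,k')$ is
\[
\iint\psi_a(x)\psi_b(x')\sum_lR_l(x,x')v_{kl}(x)v_{lk'}(x')\,dx\,dx'.
\]
We sum by parts in $l$, using $\sum_l|R_l(x,x')-R_{l+1}(x,x')|\le CN^{0.1}$. For the second part of $R_l$, this bound follows from Lemma~\ref{lem:chain}(b). For the first part, the differences are positive operators, so their kernels are bounded by the mean of the two diagonal values. These values telescope, and $Q(h+q_1^2-E)^{-1}\le C(-\Delta+1)^{-1}$ has a bounded diagonal. Up to an error $\prec N^{-1.4}$, we may thus replace the partial sums by the explicit expression in \eqref{eq:second}. There are four cases.
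\begin{itemize}
\item If $a=b$ and $k\ne k'$, then $\iota_{kk'}$ is purely imaginary. The expression is odd in $x-x'$, while $R_l$ is symmetric, so the integral vanishes.
\item If $0<|a-b|<2m$, then $|k-k'|\ge c\delta N$. So $\iota_{kk'}\prec N^{-1}$, and the integral is $\prec N^{-1.9}$.
\item If $|a-b|\ge2m$, we use instead that the whole block has norm at most $e^{-\beta_0\ell|a-b|}$. These blocks contribute $O(N^{-2})$ in the $\beta$-norm.
\item If $(a,k)=(b,k')$, we obtain $\frac{\eps^2}{4N}\sum_{j\in\pm B}\langle e^{iq_jx}\psi_a,R_{k+j}e^{iq_jx}\psi_a\rangle$. By Lemma~\ref{lem:chain}(b), the wells other than $a$ contribute at most $\ell^C\eps^2t^2=\ell^C\varrho^{-2}T\le T$. The rest differs from $-s_a(k_a)$ by $\prec N^{-1.1}$.
\end{itemize}
Finally, by Lemma~\ref{lem:phases}(a), the entries of $\Pi v\Pi$ with $a=b$ are $\prec N^{-3/2}$.

\medskip\noindent\emph{Step 2: reduction to the resonant levels.}
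Let $Z=\diag((1+|k-k_a|)^{-1/2})$. If the entries of a matrix $A$ in the block $(a,b)$ are at most $c_{|a-b|}$, a Hilbert--Schmidt estimate of each block gives
\[
\|ZAZ\|_\beta\le C\ln N\sum_{i\ge0}c_i\varrho^i.
\]
Since $\varrho^{2m}\prec1$, Step~1 and \eqref{eq:tuned} imply
\[
Z\mathcal MZ=\diag\Big(\frac{q_k^2-q_{k_a}^2}{1+|k-k_a|}\Big)+ZAZ+O(T).
\]
Here $A$ has the entries $\int\psi_a\psi_bv_{kk'}$ for $a\ne b$, and $0$ for $a=b$. These are at most $\ell^CT(\ell^{11}t)^{|a-b|-1}$, so $\|ZAZ\|_\beta\le\ell^CT\varrho$.

The diagonal term vanishes for $k=k_a$, and has modulus at least $c/N$ otherwise. Since $\ell^CT\varrho\ll1/N$, we can take a second Schur complement, onto the $K$ vectors $\phi_a\otimes e_{k_a}$. The result $\mathcal M_1$ equals the restriction of $A$ to these vectors, up to an error
\[
CT+CN(\ell^CT\varrho)^2\le\ell^{C'}T.
\]
By \eqref{eq:exact}, the entry of $A$ between neighboring resonant vectors is
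\[
T_a=\frac{\eps}{2\sqrt N}\Real\Big(z_{j_a}e^{iq_{j_a}x_a}\int\psi_a\psi_{a+1}e^{iq_{j_a}(x-x_a)}dx\Big).
\]
We have $q_{j_a}\asymp|\lambda_a-\lambda_{a+1}|$ by \eqref{eq:tuned}. Lemma~\ref{lem:chain}(c) and the definition of an allowed sequence give $|T_a|\asymp\ell T$.

\medskip\noindent\emph{Step 3: a lower bound.}
The matrix $\mathcal M_2=e^{\beta x}\mathcal M_1e^{-\beta x}$ consists of the subdiagonal $(\varrho T_a)$ and a remainder of norm at most $\ell^CT\ll\varrho T$. Hence $\|\mathcal M_2\|\le C\ell\varrho T$. After deleting its first row and last column, we obtain a matrix whose singular values are at least $\varrho T$.

Almost surely $H-E'$ is invertible, and then $\mathcal M_1^{-1}$ is the compression of its inverse. Cramer's rule gives
\begin{equation}\label{eq:lower}
\big|\langle\phi_K\otimes e_{k_K},(H-E')^{-1}\phi_1\otimes e_{k_1}\rangle\big|\ge\varrho^{-K}\frac{(\varrho T)^{K-1}}{(C\ell\varrho T)^K}\ge(C\ell\varrho)^{-K}=e^{-o(L)}.
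\end{equation}

Given $\mathfrak B$, the couplings are still independent with bounded densities. By Lemma~\ref{lem:wegner}, the event $\|(H-E')^{-1}\|>e^{\beta_0L/10}$ has conditional probability at most $e^{-cL}$. We may remove it from our event, whose conditional probability is $e^{-o(L)}$. By Lemma~\ref{lem:chain}(d), the part of $\phi_1$ in $\{x\ge L/4\}$ and the part of $\phi_K$ in $\{x\le3L/4\}$ have norm at most $e^{-\beta_0L/5}$. Their contribution to \eqref{eq:lower} is therefore negligible. Multiplying by $\Prob(\mathfrak B)$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:ex}}

For $i\ge5$, apply Proposition~\ref{prop:ex} with $u=1/i$ and $\alpha\in[1/i,i]$. Choose $\ell_i$ so large that $L_{i+1}\ge L_i^2$, that $2\|v_i\|_\infty\le L_i^{-1/2+1/i}$, and that the lower bound in the proposition is at least $e^{-L_i/(2i)}$. Define
\[
w(x)=v_i(|x|-L_i)+\|v_i\|_\infty\qquad\text{for }L_i/2<|x|<2L_i,
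\]
and $w=0$ elsewhere. Then $w$ is even and nonnegative, and $w(x)=O(|x|^{-p})$ for all $p<1/2$. In particular $E_0^{(n)}=0$.

Fix $n,\alpha,\eta$, let $i$ be large, and drop the index $i$ from $L,N,\ell,v,E$. Let $\Omega$ be the union of $(0,L)$, $(-L,-L+N)$ and the intervals $(-10^jL,-10^jL+\ell)$ for $j=1,\dots,n-2$. Consider the component of $\Omega^n$ with one particle in each of these intervals, in this order. In the coordinates $x=x_1$ and $y=x_2+L$, the first two particles are governed by $H+\alpha\|v\|_\infty$.

The remaining particles do not interact with any other. With probability $e^{-o(L)}$, all their couplings are at most $N^{-3}$. Their ground state energies are then within $N^{-3}$ of $\pi^2/\ell^2$. We condition on their couplings, project onto their ground states, and apply Proposition~\ref{prop:ex} at the total energy
\[
E_*=E+\alpha\|v\|_\infty+(n-2)\pi^2/\ell^2\in(0,\eta).
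\]
For every $s\in(0,1)$ this gives
\[
\Ex\big\|\id_{\{x_1>3L/4\}}G_{\Omega^n}(E_*)\id_{\{\max_jx_j<L/4\}}\big\|^s\ge e^{-3L/i}.
\]
Configurations from the two sets have Hausdorff distance at least $L/2$. If \eqref{eq:FM} held with order $1$, Fatou's lemma would bound the left side by $CL^{2n}e^{-\mu L/2}$. This is impossible for large $i$. \qed

\appendix
\section{A priori estimates}

The first lemma rests on Stollmann's argument for monotone functions \cite{St00}. It needs only independent couplings with uniformly bounded densities and supports.

\begin{lemma}\label{lem:wegner}
For a system on a box $X$, let $\mathcal V=\prod_j(1+\diam X_j)^d$. For a finite nonempty $S\subset\Z^d$, let $F=\sum_{\zeta\in S}\sum_{j\in J}U(x_j-\zeta)$. Uniformly for $E$ bounded above, and conditionally on the couplings outside $S$,
\[
\Prob\big(\|F^{1/2}G_X(E)F^{1/2}\|>t\big)\le C\,\#S\,\mathcal V/t.
\]
Moreover $\Prob(\|G_X(E)\|>t)\le C(1+\diam X_j)^d\,\mathcal V/t$ for each active $j$.
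\end{lemma}

\begin{proof}
By (II), raising all couplings strictly raises all eigenvalues, so $E$ is almost surely not an eigenvalue. We may assume $t\ge1$. If the compact self-adjoint operator $F^{1/2}G_XF^{1/2}$ has norm greater than $t$, then $E\in\sigma(H_X+\tau F)$ for some $|\tau|<1/t$. So one of the lowest $C\mathcal V$ eigenvalues $\lambda_i$ satisfies
\[
\lambda_i(\omega)<E\le\lambda_i(\omega+\id_S/t)\qquad\text{or}\qquad\lambda_i(\omega-\id_S/t)\le E<\lambda_i(\omega).
\]
Change the couplings in $S$ one at a time. The level $E$ is reached in one of these $\#S$ steps. Since $\lambda_i$ is nondecreasing in each coupling, this confines the coupling changed in that step to an interval of length $1/t$, given the others. This proves the first claim. For the second, let $S$ consist of all sites that affect $X_j$, so that $F\ge u_-$.
\end{proof}

The second lemma replaces the Lifshitz-tail hypothesis. We use the ground state representation, as in \cite{KS}. A related one-particle estimate, based on unique continuation, is proved in \cite{ST}.

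\begin{lemma}\label{lem:lif}
Let all particles be active and let $q>0$. For large $r$ and all boxes with $|X|\le3r$,
\[
\Prob\big(\inf\sigma(H_X)<E_0^{(n)}+2/r\big)\le r^{-q}.
\]
\end{lemma}

\begin{proof}
Let $H_*$ be the operator at $\omega=0$. Its potential is bounded. So there is a positive solution of $H_*\psi=E_0^{(n)}\psi$ on $\R^{dn}$, and Harnack's inequality gives $\sup\psi\le C_k\inf\psi$ on every cube of side $k$; see \cite[Secs.~C.1, C.8]{Si}. For $\psi f\in C_c^\infty(X)$,
\[
\langle\psi f,(H_X-E_0^{(n)})\psi f\rangle\ge\int\Big(|\nabla f|^2+\sum_\zeta\omega_\zeta U(x_1-\zeta)|f|^2\Big)\psi^2.
\]
Tile $\R^d$ by lattice cubes of a large fixed side $k$, and $\R^{dn}$ by their products. Let $t\le1$. Suppose that each cube which meets $X_1$ contains the support of some $U(\cdot-\zeta)$ with $\omega_\zeta\ge t$. The Harnack and Poincar\'e inequalities on each product cube then bound the right side from below by $c_kt\|\psi f\|^2$.

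Each cube contains at least $k/2$ such supports. So our supposition fails with probability at most $Cr^d(\|\rho\|_\infty t)^{k/2}$ for small $t$. Take $t=2/(c_kr)$ and $k>2(q+d+1)$.
\end{proof}

\end{document}
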